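\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{nosep}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\tmix}{t^N_{\mathrm{mix}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{Large Time Behaviour of Finite State Mean-Field Interacting Particle Systems without the Freidlin--Wentzell Finiteness Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
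\maketitle

\begin{abstract}
This article concerns the time that the empirical measure of $N$ particles, in mean-field interaction on a finite set $\cZ$, takes to reach equilibrium. Yasodharan and Sundaresan showed that this time is $\exp\{N\Lambda+o(N)\}$ when the limit sets of the McKean--Vlasov equation fall into finitely many equivalence classes. We determine when that hypothesis can be removed. Our first result replaces it by the condition that the space of classes has zero length for the quasipotential. Under this condition we obtain the exponential asymptotics of the mixing time, of the invariant measure and, without reversibility, of the $k$th eigenvalue of the generator for every $k$. We then show that the condition holds for all Lipschitz rates when $|\cZ|\le3$, and for all $C^{1,1}$ rates when $|\cZ|=4$. Both thresholds are sharp. For every $|\cZ|\ge4$ and $\beta<|\cZ|-2$ we construct $C^\beta$ rates for which the mixing time is subexponential along one sequence of $N$ and exponential along another, and for which the invariant measures satisfy no large deviation principle.
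\end{abstract}

\section{Introduction}

A mean-field particle system whose limiting dynamics has several attractors can take a time exponential in the number of particles to equilibrate. Yasodharan and Sundaresan \cite{YS} computed the exponent under the finiteness condition of Freidlin and Wentzell \cite[Chapter 6]{FW}. That condition concerns the global dynamics of a nonlinear equation, and it cannot be read off from the transition rates. We ask whether the exponent exists without it. The answer is yes for particles with at most three states, and no, in general, from four states on.

\subsection{The setting}

Let $(\cZ,\mathcal E)$ be a finite directed graph and put $d=|\cZ|-1\ge1$. Write $X=M_1(\cZ)$ for the simplex of probability measures on $\cZ$, and $X_N$ for the set of empirical measures of $N$ particles. Thus $n:=|X_N|\le(N+1)^d$. Each edge $\ed=(z,z')$ carries a rate function $\lambda_\ed$ on $X$. Put $v_\ed=\delta_{z'}-\delta_z$ and $q_\ed(\xi)=\xi(z)\lambda_\ed(\xi)$. The empirical measure process $\mu_N$ is the Markov chain on $X_N$ with generator
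\[
L^Nf(\xi)=N\sum_{\ed}q_\ed(\xi)\,[f(\xi+v_\ed/N)-f(\xi)].
\]
The standing assumptions of \cite{YS} are in force throughout.
\begin{enumerate}[label=(A\arabic*)]
\item The graph $(\cZ,\mathcal E)$ is irreducible.
\item The rates are Lipschitz, and $0<\underline\lambda\le\lambda_\ed\le\overline\lambda$ for some constants $\underline\lambda,\overline\lambda$.
\end{enumerate}
Let $P_t$ be the transition kernel of $\mu_N$ and $\wp_N$ its invariant probability measure. Define
\[
D_N(t)=\max_{\nu\in X_N}\sup_{\|f\|_\infty\le1}\big|E_\nu f(\mu_N(t))-\langle f,\wp_N\rangle\big|,
\qquad \tmix=\inf\{t:D_N(t)\le\tfrac12\}.
\]
The eigenvalues of $-L^N$, listed with multiplicity in order of increasing real part, are $0=\lambda^N_1,\lambda^N_2,\dots,\lambda_n^N$.

The McKean--Vlasov equation is $\dot\mu=b(\mu)$, where $b=\sum_\ed q_\ed v_\ed$. We denote its flow by $\varphi_t$. Let $S_t(x,y)$ be the infimum of $\int_0^t\mathcal L(\mu,\dot\mu)$ over absolutely continuous paths in $X$ from $x$ to $y$, where
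\[
\mathcal L(\xi,v)=\sup_{\alpha\in\R^\cZ}\Big\{\alpha\cdot v-\sum_\ed q_\ed(\xi)(e^{\alpha\cdot v_\ed}-1)\Big\}.
\]
Put
\[
V(x,y)=\inf_{t>0}S_t(x,y),\qquad h(x,y)=\inf_{t\ge1}S_t(x,y),\qquad \cA=\{x:h(x,x)=0\}.
\]
The function $V$ is the quasipotential and $\cA$ is the Aubry set. Two points are \emph{equivalent}, written $x\sim y$, if $V(x,y)=V(y,x)=0$. By Lemma \ref{lem:aubry} below, $\cA$ is the union of the classes that contain an $\omega$-limit set. The additional hypothesis of \cite{YS} therefore reads as follows.
\begin{enumerate}[label=(B\arabic*)]
\item The set $\cA$ consists of finitely many classes.
\end{enumerate}

\subsection{Main results}

For $K\subset X$ let $\diam K=\sup_{x,y\in K}V(x,y)$. A \emph{partition} is a finite family $\cP=\{K_1,\dots,K_l\}$ of disjoint nonempty compact sets with union $\cA$. Its size is $|\cP|=\sum_i\diam K_i$. Condition (B1) says that some partition has size zero. We shall need only the following.
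\begin{enumerate}[label=(H)]
\item There are partitions of arbitrarily small size.
\end{enumerate}
Equivalently, $\cA/\!\sim$ has zero one-dimensional Hausdorff measure for the metric $V(x,y)+V(y,x)$; see Section \ref{sec:H}.

For a nonempty subset $J$ of a finite set, a \emph{$J$-graph} has one arrow out of each point not in $J$, no other arrows, and no cycles. Let $G(J)$ be the set of these graphs. Given $\cP$, let $V(K_i,K_j)$ be the minimum of $V$ on $K_i\times K_j$, and define $V(K_i,\xi)$ likewise. For nonempty $J\subset\{1,\dots,l\}$, put
\begin{gather*}
w(J)=\min_{g\in G(J)}\sum_{(i\to j)\in g}V(K_i,K_j),\qquad w_k=\min_{1\le|J|\le k}w(J),\\
\Lambda_k(\cP)=w_{k-1}-w_k\quad(k\ge2),\qquad s_\cP(\xi)=\min_i\{w(\{i\})+V(K_i,\xi)\}-w_1 .
\end{gather*}

\subsubsection{Convergence to the invariant measure}

\begin{theorem}\label{thm:mix}
Assume \textup{(H)}. Then $\Lambda=\lim_{|\cP|\to0}\Lambda_2(\cP)$ exists, and $\frac1N\log\tmix\to\Lambda$. For every $\delta>0$,
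\[
D_N\big(e^{N(\Lambda+\delta)}\big)=\exp\big\{-e^{N(\delta+o(1))}\big\},\qquad
D_N\big(e^{N(\Lambda-\delta)}\big)\ge1-e^{-N(\delta+o(1))}.
\]
Moreover, $s_\cP$ converges uniformly to a continuous function $s$ as $|\cP|\to0$, and
\[
\max_{\xi\in X_N}\big|\tfrac1N\log\wp_N(\xi)+s(\xi)\big|\to0.
\]
In particular, $(\wp_N)$ satisfies the large deviation principle \textup{(LDP)} with rate function $s$.
\end{theorem}

Under (B1), $\Lambda$ is the constant of \cite{YS} (Remark \ref{rem:same}), so the first estimate contains \cite[Theorem 1.1]{YS}. The LDP under (B1) is due to Borkar and Sundaresan \cite{BS}.

The proof in \cite{YS} adapts the hierarchy of cycles used by Hwang and Sheu \cite{HS} for diffusions. Dawson, Sid-Ali and Zhao \cite{DSZ} carried the same method over to systems with several types of particles. For invariant measures, Puhalskii \cite{Pu} allows a locally finite set of attractors, which on a compact space is again finite. The recent work of Gao and Han \cite{GH} on diffusions also assumes finitely many equilibria. Condition (H) allows uncountably many classes.

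\subsubsection{Asymptotics of the eigenvalues}

\begin{theorem}\label{thm:eig}
Assume \textup{(H)}. For each $k\ge2$ the limit $\Lambda_k=\lim_{|\cP|\to0}\Lambda_k(\cP)$ exists, and
\[
\lim_{N\to\infty}\tfrac1N\log\re\lambda_k^N=\lim_{N\to\infty}\tfrac1N\log|\lambda_k^N|=-\Lambda_k .
\]
\end{theorem}

Theorem 1.3 of \cite{YS} is the case $k=2$ under (B1) and reversibility. The expression $w_{k-1}-w_k$ goes back to Wentzell \cite{We}, who treated matrices of a fixed size.

\subsubsection{When the exponent exists}

\begin{theorem}\label{thm:H}
Condition \textup{(H)} holds in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cA$ consists of countably many classes.
\item $|\cZ|\le3$.
\item $|\cZ|=4$ and the rates are $C^{1,1}$.
\item $|\cZ|\ge4$, the rates are $C^{|\cZ|-3,1}$, and all but countably many classes in $\cA$ contain an equilibrium.
\end{enumerate}
\end{theorem}

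Condition (H) comes from Aubry--Mather theory \cite{Ma}. Fathi, Figalli and Rifford \cite{FFR} verified it for smooth Hamiltonians on manifolds of low dimension. We prove Theorem \ref{thm:H} by their method, adapted to Lipschitz rates on the simplex. The next result shows that (b), (c) and (d) are sharp.

\begin{theorem}\label{thm:counter}
Let $(\cZ,\mathcal E)$ be any irreducible graph with $|\cZ|\ge4$, and let $1<\beta<|\cZ|-2$. There are $C^\beta$ rates with values in $[\frac12,2]$, not depending on $N$, such that
\[
\liminf_{N\to\infty}\tfrac1N\log\tmix=0<\limsup_{N\to\infty}\tfrac1N\log\tmix .
\]
For these rates, $\frac1N\log\re\lambda_2^N$ does not converge, $(\wp_N)$ satisfies no LDP with speed $N$, and every $\omega$-limit set consists of equilibria.
\end{theorem}

\begin{corollary}
Fix an irreducible graph. The limit of $\frac1N\log\tmix$ exists for all rates satisfying \textup{(A2)} if and only if $|\cZ|\le3$.
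\end{corollary}

A related non-convergence result, for the vanishing viscosity limit of mechanical Hamilton--Jacobi equations, is due to Liu, Tran and Yu; see the account in \cite{MNT}. Their example is one-dimensional. By Theorem \ref{thm:H}(b), non-convergence in our problem needs dimension $d\ge3$.

We do not settle the case of $C^\infty$ rates with $|\cZ|\ge5$ and arbitrary dynamics. There (H) is a form of Mather's problem on the quotient Aubry set, discussed in \cite{FFR}.

\subsection{Key ingredients for the proofs}

The chain has only polynomially many states. Hence its mixing time and eigenvalues are given, up to polynomial factors, by ratios of sums over spanning forests. We evaluate these ratios by lumping the states near each $K_i$. A forest has at most one arrow out of each $K_i$, so each diameter enters the error once. This gives estimates for an arbitrary partition, with error proportional to $|\cP|$ (Theorem \ref{thm:general}).

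The counterexample has a fractal curve of equilibria, in the spirit of Whitney's example \cite{Wh}. The drift attracts the process to the curve, and the noise keeps it at a typical distance from the curve that shrinks with $N$. At different distances we place different currents along the curve. The process follows the current at its typical distance, and so it behaves differently for different $N$. The curve is built from nested folded tubes, a classical device in quasiconformal geometry; compare \cite{RV}.

\subsection{Outline of the paper}

Section \ref{sec:prelim} collects estimates over finite time durations. Section \ref{sec:large} proves Theorems \ref{thm:mix} and \ref{thm:eig}. Section \ref{sec:H} proves Theorem \ref{thm:H}, and Section \ref{sec:counter} proves Theorem \ref{thm:counter}.

\section{Preliminaries: finite time durations}\label{sec:prelim}

Distances in this section and the next are measured in the $\ell^1$ norm $\|\cdot\|$. We use one result on large deviations.

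\begin{theorem}[{\cite{Le}, \cite[Theorem 3.3]{BS}}]\label{thm:ldp}
Let $t>0$, $x_N\in X_N$ and $x_N\to x$. The measures $P_t(x_N,\cdot)$ satisfy the LDP with speed $N$ and good rate function $S_t(x,\cdot)$. The infimum defining $S_t$ is attained.
\end{theorem}

Since $\mathcal L(\xi,v)=0$ only for $v=b(\xi)$, we have $S_t(x,y)=0$ if and only if $y=\varphi_t(x)$.

\begin{lemma}\label{lem:short}
There is a function $\varpi$, with $\varpi(a)\to0$ as $a\downarrow0$, such that $P_a(x,y)\ge e^{-N\varpi(a)}$ for all small $a$, all $N$, and all $x,y\in X_N$ with $\|x-y\|\le a$. The functions $V$ and $h$ are finite and continuous, and each satisfies the triangle inequality.
\end{lemma}

\begin{proof}
To pass from $x$ to $y$ it suffices to move at most $Na$ particles, each along at most $d$ edges. Each such jump has rate at least $\underline\lambda$, and the total jump rate is at most $\overline\lambda dN$. If $\underline\lambda a\le1$, the probability that exactly these jumps occur during $[0,a]$ is at least
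\[
e^{-\overline\lambda dNa}\big((\underline\lambda a)^d/d!\big)^{Na}=:e^{-N\varpi(a)}.
\]
The upper bound in Theorem \ref{thm:ldp} now gives $V(x,y)\le S_a(x,y)\le\varpi(a)$ for all $x,y\in X$ with $\|x-y\|<a$. Concatenation of paths gives the triangle inequality for $V$, and also
\begin{equation}\label{eq:hV}
V(x,y)\le h(x,y)\le V(x,x')+h(x',y')+V(y',y).
\end{equation}
The remaining claims follow from these bounds and from $h(x,\varphi_1x)=0$.
\end{proof}

\begin{lemma}\label{lem:aubry}
The set $\cA$ is compact, is a union of classes, and contains every $\omega$-limit set. Each $x\in\cA$ is equivalent to all points of its forward orbit and of its $\omega$-limit set. If $x\in\cA$ or $y\in\cA$, then $h(x,y)=V(x,y)$.
\end{lemma}

\begin{proof}
The first two claims and the last follow from continuity and \eqref{eq:hV}. If $\varphi_{t_k}x\to y$ with $t_{k+1}\ge t_k+1$, then $h(y,y)=\lim h(\varphi_{t_k}x,\varphi_{t_{k+1}}x)=0$.

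Let $x\in\cA$ and $t>0$. By repeating loops we find loops at $x$ of duration greater than $t$ whose costs tend to zero. Their positions $y_k$ at time $t$ satisfy $S_t(x,y_k)\to0$ and $V(y_k,x)\to0$. Hence $y_k\to\varphi_tx$, and so $\varphi_tx\sim x$. By continuity this extends to the $\omega$-limit set.
\end{proof}

\begin{lemma}\label{lem:R}
For large $N$ there are finite sets $\mathcal T_N\subset[1,N]$ such that the stochastic matrix $R_N=|\mathcal T_N|^{-1}\sum_{t\in\mathcal T_N}P_t$ satisfies
\[
R_N(x,y)=e^{-N(h(x,y)+o(1))}\qquad\text{uniformly in }x,y\in X_N .
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. Choose $a$ so that $\varpi(a)<\eta$ and so that $h$ changes by less than $\eta$ when its arguments move by at most $a$. Take a finite $a/3$-net of $X$. For each pair $x',y'$ in the net choose $t\ge1$ with $S_t(x',y')\le h(x',y')+\eta$. Let $\mathcal T$ be the finite set of the times $t+2a$, and fix points $x'_N\in X_N$ converging to $x'$.

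Let $x,y\in X_N$ be within $a/3$ of $x',y'$. Go from $x$ to $x'_N$ in time $a$, then into the open $a/3$-ball about $y'$ in time $t$, and then to $y$ in time $a$. Lemma \ref{lem:short} and the LDP lower bound give $P_{t+2a}(x,y)\ge e^{-N(h(x,y)+5\eta)}$ for large $N$, uniformly in $x,y$.

Conversely, for fixed $t\ge1$, the LDP upper bound along convergent subsequences gives
\[
\limsup_{N\to\infty}\ \max_{x,y\in X_N}\big[\tfrac1N\log P_t(x,y)+h(x,y)\big]\le0 .
\]
So the average over $\mathcal T$ satisfies the claim with error at most $6\eta$ for large $N$. Now let $\eta$ tend to zero slowly with $N$.
\end{proof}

\section{Large time behaviour}\label{sec:large}

\subsection{Preliminary results on finite chains}

Write $\gamma_N=\re\lambda_2^N$. The use of the characteristic polynomial in the next lemma follows Jerison \cite{Je}.

\begin{lemma}\label{lem:gap}
For all $t>0$ we have $e^{-t\gamma_N}\le D_N(t)\le4ne^{-t\gamma_N/n}$. Consequently $\log2\le\gamma_N\tmix\le n\log(8n)$.
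\end{lemma}

\begin{proof}
Let $\Pi$ be the matrix with all rows equal to $\wp_N$, and let $A=P_{t/n}-\Pi$. Then $A^j=P_{jt/n}-\Pi$ for $j\ge1$. In the operator norm on $\ell^\infty$, we have $\|A^j\|\le2$ for all $j\ge0$ and $\|A^n\|=D_N(t)$. The spectral radius of $A$ is $r=e^{-t\gamma_N/n}$, which gives the lower bound. By the Cayley--Hamilton theorem,
\[
\|A^n\|\le2\sum_{j=1}^n\binom njr^j\le2(e^{nr}-1)\le4nr\qquad\text{if }nr\le1 .
\]
If $nr>1$ the upper bound is trivial.
\end{proof}

Let $R$ be an irreducible stochastic matrix on $n\ge2$ points, with invariant law $\pi$. Let $\theta_2,\dots,\theta_n$ be the nonzero eigenvalues of $I-R$, in order of increasing modulus. For a nonempty set $W$ of states, put
\[
F(W)=\sum_{g\in G(W)}\prod_{(x\to y)\in g}R(x,y),\qquad F_k=\sum_{|W|=k}F(W).
\]
Let $\Gr_W(x,y)$ be the expected number of visits to $y$ before hitting $W$, starting from $x$. By the matrix tree theorem (see \cite{PT}), $F(W)$ is the principal minor of $I-R$ on the complement of $W$. Therefore, for $x\notin W$,
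\begin{equation}\label{eq:forest}
\pi(x)=\frac{F(\{x\})}{F_1},\qquad
\Gr_W(x,x)=\frac{F(W\cup\{x\})}{F(W)},\qquad
\prod_{j\ge2}\Big(1+\frac{\zeta}{\theta_j}\Big)=\sum_{k\ge1}\frac{F_k}{F_1}\,\zeta^{k-1}.
\end{equation}
We also use the theorem of Dmitriev and Dynkin \cite{DD} that $|\arg\theta_j|\le\frac\pi2-\frac\pi n$. Since $-L^N$ is a positive multiple of some $I-R$, it gives
\begin{equation}\label{eq:DD}
\re\theta_j\ge\tfrac2n|\theta_j|,\qquad \re\lambda^N_j\ge\tfrac2n|\lambda^N_j|.
\end{equation}
From now on $R=R_N$, so that $\pi=\wp_N$.

\begin{lemma}\label{lem:ratio}
For fixed $k\ge2$, both $\re\lambda_k^N$ and $|\lambda_k^N|$ are of the form $e^{o(N)}F_{k-1}/F_k$.
\end{lemma}

\begin{proof}
Group the factors of the product in \eqref{eq:forest} into real ones and conjugate pairs. By \eqref{eq:DD}, its coefficients lie between those of $\prod_j(1+\frac2n\zeta/|\theta_j|)$ and those of $\prod_j(1+\zeta/|\theta_j|)$. Hence
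\[
(2/n)^{k-1}\le|\theta_2\cdots\theta_k|\,F_k/F_1\le n^{k-1},
\]
and so $|\theta_k|=e^{o(N)}F_{k-1}/F_k$.

The eigenvalues of $I-R_N$ are the numbers $\theta=1-|\mathcal T_N|^{-1}\sum_{t\in\mathcal T_N}e^{-t\lambda}$, where $\lambda$ runs over the eigenvalues of $-L^N$. They satisfy $1-e^{-\re\lambda}\le|\theta|\le N|\lambda|$. Also $|\lambda|\le2\overline\lambda dN$. By \eqref{eq:DD}, the numbers $|\theta|$, $|\lambda|$ and $\re\lambda$ agree up to factors polynomial in $N$. The same then holds for their $k$th smallest values.
\end{proof}

\subsection{Behaviour near the Aubry set}

Fix a partition $\cP=\{K_1,\dots,K_l\}$ and put $\epsilon_i=\diam K_i$. Let $U_i$ be the set of points of $X_N$ at distance less than $\rho$ from $K_i$, with $\rho$ so small that these sets are disjoint. Put $U=\bigcup_iU_i$ and $U_J=\bigcup_{j\in J}U_j$. In this subsection and the next, $o(1)$ denotes a quantity that vanishes when $N\to\infty$ and then $\rho\to0$, uniformly in the points and the sets $W$ involved.

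For $x\in U$ and $y\in X_N$, let $\hat R(x,y)$ be the total $R$-weight of the paths from $x$ to $y$ that have at least one step and no intermediate point in $U$. On $U\times U$ this is the transition matrix of the $R$-chain watched only while in $U$.

\begin{lemma}\label{lem:trace}
There is $m=m(\rho)$ such that, for large $N$, the $R$-chain reaches $U$ in at most $2m$ steps on average from every point. Moreover, $\hat R(x,y)=e^{-N(h(x,y)+o(1))}$.
\end{lemma}

\begin{proof}
On the compact set of points at distance at least $\rho$ from $\cA$, the function $h(x,x)$ is positive. So there are $\kappa,r>0$ such that $h(x,y)\ge2\kappa$ for any two points of that set within distance $r$. Choose $m$ so that among any $m+1$ points of $X$ two are within distance $r$.

By the triangle inequality, every path of $m$ steps outside $U$ has total $h$-cost at least $2\kappa$. By Lemma \ref{lem:R}, the chain makes $m$ steps outside $U$ with probability at most $e^{-N\kappa}$ for large $N$. This proves the first claim.

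It also shows that, for a large constant $M$, the paths with more than $M$ steps contribute at most $e^{-N(\max h+1)}$ to $\hat R(x,y)$. There are polynomially many shorter paths, and each has cost at least $h(x,y)$. The one-step path gives the matching lower bound.
\end{proof}

Since $h=V$ on $\cA\times X$, it follows that
\begin{align}
\hat R(x,y)&\ge e^{-N(\epsilon_i+o(1))} &&(x,y\in U_i),\label{eq:inside}\\
e^{-N(V(K_i,K_j)+\epsilon_i+o(1))}\le\hat R(x,U_j)&\le e^{-N(V(K_i,K_j)-o(1))} &&(x\in U_i,\ j\ne i).\label{eq:between}
\end{align}
The error in \eqref{eq:between} involves only the diameter of the set of departure. For $W\subset U$, let $J(W)=\{j:W\cap U_j\neq\emptyset\}$.

\begin{lemma}\label{lem:green}
Let $\emptyset\ne W\subset U$, $J=J(W)$ and $x\in U_i\setminus W$. Then
\[
\big|\tfrac1N\log\Gr_W(x,x)-w(J)+w(J\cup\{i\})\big|\le|\cP|+o(1).
\]
\end{lemma}

\begin{proof}
Green functions between points of $U$ are unchanged when the chain is watched on $U$, so we work with $\hat R$. Recall that $1/\Gr_W(x,x)$ is the probability of hitting $W$ before returning to $x$. If $i\in J$, then \eqref{eq:inside} gives $1\le\Gr_W(x,x)\le e^{N(\epsilon_i+o(1))}$, as required.

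Let $i\notin J$. For $j\notin J$ and $1\le j'\le l$, define
\[
\bar g(j)=\sum_{y\in U_j}\Gr_{U_J}(x,y),\qquad
\bar R(j,j')=\frac1{\bar g(j)}\sum_{y\in U_j}\Gr_{U_J}(x,y)\hat R(y,U_{j'}).
\]
Complete $\bar R$ to a positive stochastic matrix on $\{1,\dots,l\}$. Summing the equation satisfied by $\Gr_{U_J}(x,\cdot)$ over $U_{j'}$ gives
\[
\bar g(j')=1_{\{j'=i\}}+\sum_{j\notin J}\bar g(j)\bar R(j,j')\qquad(j'\notin J).
\]
So $\bar g$ is the Green function of $\bar R$, started at $i$ and killed on $J$. By \eqref{eq:forest}, $\bar g(i)=\bar F(J\cup\{i\})/\bar F(J)$, where $\bar F$ denotes the forest sums of $\bar R$.

The entries $\bar R(j,j')$ with $j\notin J$ and $j'\ne j$ are averages of the quantities in \eqref{eq:between}, so they obey the same bounds. A $J$-graph has exactly one arrow out of each $j\notin J$. Hence
\begin{equation}\label{eq:lump}
-\sum_{j\notin J\cup\{i\}}\epsilon_j-o(1)\le\tfrac1N\log\bar g(i)-w(J)+w(J\cup\{i\})\le\sum_{j\notin J}\epsilon_j+o(1).
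\end{equation}

It remains to compare $\Gr_W(x,x)$ with $\bar g(i)$. By \eqref{eq:inside},
\[
\Gr_W(x,x)\ge\Gr_{U_J}(x,x)\ge\sum_{y\in U_i}\Gr_{U_J}(x,y)\hat R(y,x)\ge e^{-N(\epsilon_i+o(1))}\bar g(i).
\]
On entering $U_j$ with $j\in J$, the chain is either in $W$ already, or moves to $W$ at the next step with probability at least $e^{-N(\epsilon_j+o(1))}$. Comparing escape probabilities gives
\[
\Gr_W(x,x)\le e^{N(\max_{j\in J}\epsilon_j+o(1))}\,\Gr_{U_J}(x,x),
\]
and $\Gr_{U_J}(x,x)\le\bar g(i)$. Combine these bounds with \eqref{eq:lump}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:mix} and \ref{thm:eig}}

The following estimate needs only (A1) and (A2).

\begin{theorem}\label{thm:general}
For every partition $\cP$ and every $k\ge2$,
\begin{align*}
\limsup_{N\to\infty}\big|\tfrac1N\log\re\lambda_k^N+\Lambda_k(\cP)\big|&\le(2k-1)|\cP|,\\
\limsup_{N\to\infty}\max_{\xi\in X_N}\big|\tfrac1N\log\wp_N(\xi)+s_\cP(\xi)\big|&\le2|\cP|.
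\end{align*}
\end{theorem}

\begin{proof}
We first show that, for fixed $k\ge1$,
\begin{equation}\label{eq:roots}
F_k=e^{o(N)}\max\{F(W):W\subset U,\ |W|=k\}.
\end{equation}
For $k=1$ this holds because $\wp_N(U)\ge1/(2m+1)$, by Lemma \ref{lem:trace} and Kac's formula. Let $k\ge2$ and $|W|=k$. Suppose that $x\in W\setminus U$, and put $W'=W\setminus\{x\}$. Each sojourn outside $U$ lasts at most $2m$ steps on average, so
\[
\Gr_{W'}(x,x)\le2m\Big(1+\sum_{y\in U\setminus W'}\Gr_{W'}(x,y)\Big)\le4mn\max_{y\in U\setminus W'}\Gr_{W'}(y,y).
\]
By \eqref{eq:forest}, we can replace $x$ by a point of $U\setminus W'$ and lose at most a factor $4mn$ in $F(W)$. At most $k$ such replacements are needed, and there are at most $n^k$ sets $W$. This proves \eqref{eq:roots}.

For nonempty $W\subset U$ put $\Phi(W)=\frac1N\log F(W)+w(J(W))$. By \eqref{eq:forest} and Lemma \ref{lem:green}, adding a point to $W$ changes $\Phi$ by at most $|\cP|+o(1)$. Passing through the union, we obtain for sets of bounded size
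\begin{equation}\label{eq:Phi}
|\Phi(W)-\Phi(W')|\le(|W|+|W'|)\,|\cP|+o(1).
\end{equation}
For large $N$, the minimum of $w(J(W))$ over $k$-point subsets of $U$ is $w_k$. So \eqref{eq:roots} and \eqref{eq:Phi} give
\[
\big|\tfrac1N\log(F_k/F_{k-1})-(w_{k-1}-w_k)\big|\le(2k-1)|\cP|+o(1).
\]
Lemma \ref{lem:ratio} yields the first claim.

In the same way, $\wp_N(x)=F(\{x\})/F_1$ gives
\[
\big|\tfrac1N\log\wp_N(x)+w(\{i\})-w_1\big|\le2|\cP|+o(1)\qquad(x\in U_i).
\]
Decomposing the stationary chain at its last visit to $U$ gives $\wp_N(\xi)=\sum_{x\in U}\wp_N(x)\hat R(x,\xi)$ for all $\xi\in X_N$. The second claim now follows from Lemma \ref{lem:trace}, because $\min_{x\in U_i}h(x,\xi)=V(K_i,\xi)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mix} and \ref{thm:eig}]
Apply Theorem \ref{thm:general} to two partitions. Since $s_\cP$ and $s_{\cP'}$ are continuous and $X_N$ becomes dense,
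\[
|\Lambda_k(\cP)-\Lambda_k(\cP')|\le(2k-1)(|\cP|+|\cP'|),\qquad
\|s_\cP-s_{\cP'}\|_\infty\le2(|\cP|+|\cP'|).
\]
Under (H) the limits $\Lambda_k$ and $s$ therefore exist. Letting $|\cP|\to0$ in Theorem \ref{thm:general}, and using \eqref{eq:DD}, we obtain Theorem \ref{thm:eig} and the estimate on $\wp_N$. The LDP follows because $n$ is polynomial in $N$. Finally, $\gamma_N=e^{-N(\Lambda+o(1))}$, and Lemma \ref{lem:gap} gives the statements on $D_N$ and $\tmix$.
\end{proof}

\begin{remark}\label{rem:same}
Under (B1), take the partition into classes, so that $\Lambda=w_1-w_2$. The formula in \cite{YS} has, in place of $V$, the cost $\tilde V\ge V$ of passages that avoid the other classes. This does not change $w(J)$, by a standard argument (compare \cite[Chapter 6, Section 4]{FW}).

Indeed, $V(K_i,K_j)$ is the total cost of a chain of distinct classes along whose arrows $V=\tilde V$. Suppose that a $J$-graph has an arrow $i\to j$ with $V<\tilde V$. Follow the chain from $i$ until it first leaves the set of vertices whose path to $J$ contains $i$, and let its arrows replace those out of the vertices left on the way. The result is a $J$-graph of no larger $V$-cost, with fewer arrows on which $V<\tilde V$.
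\end{remark}

\section{The size of the Aubry set}\label{sec:H}

From now on $|\cdot|$ is the Euclidean norm. Call $A\subset X$ \emph{negligible} if it has countable covers $(A_i)$ with $\sum_i\diam A_i$ arbitrarily small. A countable union of negligible sets is negligible. So is the set of all points equivalent to a point of a given negligible set.

Condition (H) holds if and only if $\cA$ is negligible. One direction is clear. For the other, enlarge the sets of a cover slightly to open sets, take a finite subcover, and intersect the closures with $\cA$. Then merge sets that intersect. By the triangle inequality, merging does not increase the sum of the diameters.

\begin{lemma}\label{lem:quad}
There is $C$ such that $V(x,y)\le C|y-\varphi_1x|^2$ for all $x,y\in X$. Consequently
\begin{align}
V(x,y)&\le C'|x-y|^2&&(x\in X,\ y\in\cA),\label{eq:quadA}\\
V(x,y)&\le C'(|x-y|^2+|b(x)|^2)&&(x,y\in X).\label{eq:quadb}
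\end{align}
\end{lemma}

\begin{proof}
Along the flow, $\dot\mu(z')\ge\underline\lambda\mu(z)-d\overline\lambda\mu(z')$ for each edge $(z,z')$. By (A1), the sets $\varphi_t(X)$ with $t\ge\frac12$ lie in a fixed compact subset of the interior of $X$. Near this subset the $q_\ed$ are bounded below.

The $v_\ed$ span the tangent space of $X$. So there are linear forms $j_\ed$ with $v=\sum_\ed j_\ed(v)v_\ed$ for every tangent vector $v$. For $\xi$ near the subset and small $v$,
\[
\mathcal L(\xi,b(\xi)+v)\le\sum_\ed\sup_{u\in\R}\{j_\ed(v)u-q_\ed(\xi)(e^u-1-u)\}\le C|v|^2 .
\]
Let $v=y-\varphi_1x$. Since $V$ is bounded, we may assume that $v$ is small. Use the path $\mu(t)=\varphi_tx+(2t-1)^+v$ for $0\le t\le1$. It is free up to time $\frac12$, and afterwards $|\dot\mu-b(\mu)|\le C|v|$. This proves the first bound.

For $y\in\cA$ we have $V(x,y)=V(x,\varphi_1y)$ by Lemma \ref{lem:aubry}, which gives \eqref{eq:quadA}. The bound $|\varphi_1x-x|\le C|b(x)|$ gives \eqref{eq:quadb}.
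\end{proof}

The next lemma is due to Ferry; see \cite[Appendix A]{FFR}. We include a proof.

\begin{lemma}\label{lem:ferry}
Let $p\ge2$, let $A\subset\R^p$ be bounded, and let $\iota:\bar A\to X$ be continuous. If $V(\iota x,\iota y)\le C|x-y|^p$ for $x,y\in A$, then $\iota(A)$ is negligible.
\end{lemma}

\begin{proof}
By continuity we may assume that $A$ is compact. Cover it by closed grid cubes $Q$ of side $r\le1$ that meet it, and divide each into $M^p$ equal subcubes.

Suppose that every subcube of $Q$ meets $A$. Chaining through adjacent subcubes gives $\diam\iota(A\cap Q)\le C'M(r/M)^p$. Such cubes contribute $O(M^{1-p})$ in total, uniformly in $r$.

Every other $Q$ satisfies $\diam\iota(A\cap Q)\le C'r^p$ and has a subcube, of volume $(r/M)^p$, inside $A_r=\{x:0<\operatorname{dist}(x,A)\le\sqrt p\,r\}$. These cubes contribute at most $C'M^p\operatorname{vol}(A_r)$. Let $r\to0$ and then $M\to\infty$.
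\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Case (a) is immediate. In case (b), $X$ lies in a plane, so \eqref{eq:quadA} and Lemma \ref{lem:ferry} with $p=2$ apply.

For (c) and (d), we show that the set $E$ of equilibria is negligible when $d\ge3$ and $b$ is $C^{d-2,1}$. This set lies in the interior of $X$. We use Norton's form of the Morse vanishing lemma \cite{No}, as stated in \cite[Section 2]{FFR}. It gives a countable decomposition $E=\bigcup E_i$, and $C^1$-embedded compact discs $B_i\supset E_i$ of dimension at most $d$, with the following property. Every $C^{d-2,1}$ function $f$ that vanishes on $E$ satisfies $|f(x)|\le M_i|x-y|^{d-1}$ for $x\in B_i$ and $y\in E_i$, where $M_i$ depends on $f$.

Apply this to the components of $b$, and parametrise $B_i$ by a Euclidean ball. Take two points of $E_i$ whose parameters are at distance $r\le1$. Divide the segment between the parameters into at most $2r^{2-d}$ steps of length at most $r^{d-1}$. By \eqref{eq:quadb}, each step costs $O(r^{2d-2})$, so the total cost is $O(r^d)$. Lemma \ref{lem:ferry} with $p=d$ shows that $E_i$ is negligible. This proves (d).

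In case (c), the forward orbit of a point of $\cA\setminus E$ meets one of the countably many planar slices $\{\xi:\xi(z)=q\}$ with $q$ rational. By Lemma \ref{lem:aubry}, the point is equivalent to a point of $\cA$ in that slice. The part of $\cA$ in each slice is negligible, as in case (b).
\end{proof}

\section{A system with no exponent}\label{sec:counter}

We now prove Theorem \ref{thm:counter}. Fix the graph, with $d\ge3$, and fix $1<\beta<d-1$. Write points of $\R^d$ as $(u,y)\in\R\times\R^{d-1}$, and let $\cC(r)=\{|y|\le r\}$.

\subsection{A folded tube}

\begin{lemma}\label{lem:fold}
There is $C_0=C_0(d)\ge2$ with the following property. Let $K\ge20$ be an integer, and put $\ell=K^{d-1}$ and $\epsilon=(2dK^d)^{-1}$. There is a smooth diffeomorphism $g$ of $\R^d$ that commutes with a nontrivial translation along the $u$-axis and is the identity outside $\cC(1)$, such that on $\cC(\epsilon)$ all singular values of $Dg$ lie in $[\ell/C_0,C_0\ell]$.
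\end{lemma}

\begin{proof}
In the plane, join the segments $\{10k\}\times[-K,K]$, $k\in\mathbb Z$, alternately at the top and at the bottom by congruent copies of a fixed smooth cap. Choose the cap with curvature at most $\frac12$ and height at most $10$. Parametrise the resulting curve $c$ at constant speed so that $c(u+20K)=c(u)+(20,0)$. The speed is bounded above and below by absolute constants.

Let $\mathbf n$ be the left unit normal of $c$. The map $\sigma(u,y)=c(u)+y\,\mathbf n(u)$ embeds $\R\times[-1,1]$ in $\R\times(-2K,2K)$, and $D\sigma$ and its inverse are bounded by an absolute constant. Modulo the translations, $\sigma$ is an orientation-preserving embedding of a closed annulus in an open one, and its core goes round once. So it is isotopic to $(u,y)\mapsto(u/K,y)$ through embeddings with the same periodicity.

Let $\sigma_i$ act as $\sigma$ on the first and $i$th coordinates of $\R^d$, and put $\Sigma=\sigma_2\circ\dots\circ\sigma_d$. This map embeds $\R\times[-1,1]^{d-1}$ in $\R\times(-2K,2K)^{d-1}$. Its derivative and the inverse of its derivative are bounded in terms of $d$. It satisfies $\Sigma(x+20\ell e_1)=\Sigma(x)+20e_1$. Among such embeddings it is isotopic to $(u,y)\mapsto(u/\ell,y)$, and hence to $x\mapsto x/\ell$.

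Define $g(x)=\Sigma(x/\epsilon)/(2dK)$ on $\cC(\epsilon)$. Its derivative is $\ell\,D\Sigma(x/\epsilon)$, and it commutes with translation by $20\ell\epsilon\,e_1$. In the open solid torus $(\R/20\ell\epsilon\mathbb Z)\times\{|y|<1\}$, it is an embedding of a compact solid torus that is isotopic to the inclusion. By the isotopy extension theorem \cite[Chapter 8, Theorem 1.3]{Hi}, the isotopy extends to a compactly supported diffeotopy. Lift it to $\R^d$ and take the time-one map.
\end{proof}

\subsection{Coordinates around a fractal curve}

Let $j_0\ge10^4$ be an integer, and put
\[
\kappa=1/j_0,\quad\alpha=1/d+3\kappa,\quad a=30\kappa,\quad\theta=2-2\alpha-2a,\quad p=1-\alpha-3a-4\kappa .
\]
As $j_0\to\infty$, the ratio $p/(\alpha+4\kappa)$ tends to $d-1$. Fix $j_0$ so that $p>\beta(\alpha+4\kappa)$. Then fix $K$ so large that $(2dC_0)^8\le\epsilon^{-\kappa}$. Constants $c,C$ below may depend on these choices, but not on $j$ or $m$.

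For $m\ge1$ put
\[
j_m=10^mj_0,\qquad j_m'=(1+\kappa)j_m,\qquad r_m=\epsilon^{j_m'},
\]
so that $r_{m+1}=r_m^{10}$. Call an integer $i\ge0$ \emph{idle} if $j_m\le i<j'_m$ for some $m$, and \emph{active} otherwise. The number $\nu(j)$ of active integers below $j$ is at least $(1-2\kappa)j$. By the choice of $K$,
\begin{equation}\label{eq:exps}
(C_0/\ell)^{\nu(j)}\le\epsilon^{j(1-\alpha)},\qquad(C_0\ell)^{-\nu(j)}\ge\epsilon^{j(1-\alpha+4\kappa)}.
\end{equation}

Let $g_i(x)=\epsilon^ig(x/\epsilon^i)$ for active $i$, and let $g_i$ be the identity for idle $i$. Define
\[
H_j=g_{j-1}^{-1}\circ\dots\circ g_0^{-1},\qquad T_j=H_j^{-1}(\cC(\epsilon^j)),\qquad\Gamma=\bigcap_jT_j .
\]
The map $g_i$ preserves $\cC(\epsilon^i)$, fixes its complement pointwise, and moves points by $O(\epsilon^i)$. Hence the tubes $T_j$ decrease, and $H_j$ converges uniformly to a continuous map $H$. This map equals $H_j$ outside $T_j$, and it is a diffeomorphism from $\R^d\setminus\Gamma$ onto the complement of the $u$-axis.

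From now on $(u,y)$ denotes the components of $H$, and $\rho=|y|$. Thus $T_j=\{\rho\le\epsilon^j\}$ and $\Gamma=\{\rho=0\}$. We also write $H^m=(u^m,y^m)$ for the smooth map $H_{j_m}=H_{j'_m}$. It equals $H$ where $\rho\ge r_m$. Elsewhere $|y^m|\le r_m$ and $|H^m-H|\le Cr_m$.

\begin{lemma}\label{lem:H}
On bounded subsets of $\R^d$, off $\Gamma$, and for every $k\ge1$,
\begin{equation}\label{eq:DH}
|D^kH|\le C_k\rho^{1-k\alpha},\qquad|(DH)^{-1}|\le C\rho^{\alpha-1-4\kappa}.
\end{equation}
The same bounds hold for $H^m$, also on $\Gamma$, with $\rho$ replaced by $\max(\rho,r_m)$. Moreover, there are numbers $\sigma_m\ge r_m^{1-\alpha+4\kappa}$ such that, on $\{\rho\le2r_m\}$, all singular values of $DH^m$ are at least $\sigma_m$ and
\begin{equation}\label{eq:core}
|D^2H^m|+|DH^m|^2=o(\sigma_m^2/r_m)\qquad(m\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
If $x\in T_j$, then $H_{i+1}(x)\in\cC(\epsilon^{i+1})$ for all $i<j$. By Lemma \ref{lem:fold}, the singular values of $DH_j$ on $T_j$ therefore lie between $(C_0\ell)^{-\nu(j)}$ and $(C_0/\ell)^{\nu(j)}$.

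Put $\tilde H_j=\epsilon^{-j}H_j$. Then $\tilde H_{j+1}=E_j\circ\tilde H_j$, where $E_j=\epsilon^{-1}g^{-1}$ if $j$ is active and $E_j=\epsilon^{-1}\mathrm{id}$ if $j$ is idle. All derivatives of $E_j$ are bounded. On $\tilde H_j(T_{j+1})$ we have $|DE_j|\le A_j$, where $A_j=C_0/(\epsilon\ell)$ or $A_j=1/\epsilon$ respectively. In both cases $A_j\ge2$. Let
\[
\Pi_j=\prod_{i<j}A_i=\epsilon^{-j}(C_0/\ell)^{\nu(j)}.
\]
We claim that $|D^k\tilde H_j|\le C_k\Pi_j^k$ on $T_j$. This is clear for $k=1$. For $k\ge2$, the chain rule and induction on $k$ give
\[
|D^k\tilde H_{j+1}|\le A_j|D^k\tilde H_j|+C_k'\Pi_j^k\qquad\text{on }T_{j+1}.
\]
So the numbers $a_j=\Pi_j^{-k}\sup_{T_j}|D^k\tilde H_j|$ satisfy $a_{j+1}\le a_j/2+C_k'$, and the claim follows. Thus
\begin{equation}\label{eq:DHj}
|D^kH_j|\le C_k\,\epsilon^{j(1-k)}(C_0/\ell)^{k\nu(j)}\qquad\text{on }T_j.
\end{equation}

On $T_j\setminus T_{j+1}$ we have $H=g_j^{-1}\circ H_j$ and $\rho\asymp\epsilon^j$, while outside $T_0$ the map $H$ is the identity. With \eqref{eq:exps} and the chain rule, this gives \eqref{eq:DH}. Taking $j=j_m'$ gives the bounds for $H^m$.

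Finally, put $\sigma_m=(C_0\ell)^{-\nu(j_m)}$. The lower bound on $\sigma_m$ follows from \eqref{eq:exps}, since $\nu(j_m)=\nu(j'_m)$. The set $\{\rho\le2r_m\}$ lies in $T_{j_m}$. By \eqref{eq:DHj} with $j=j_m$, the left side of \eqref{eq:core} is at most
\[
C\epsilon^{-j_m}C_0^{4j_m}\sigma_m^2\le C\epsilon^{-(1+\kappa/2)j_m}\sigma_m^2=o(\sigma_m^2/r_m).\qedhere
\]
\end{proof}

\subsection{The rates}

Let $\phi_m(u)=u$ for odd $m$, and $\phi_m(u)=1-\cos u$ for even $m$. Choose smooth functions $\chi_m:(0,\infty)\to[0,1]$, supported in $[r_m,2\sqrt{r_m}]$ and equal to $1$ on $[2r_m,\sqrt{r_m}]$, with $|\chi_m^{(k)}(\rho)|\le C_k\rho^{-k}$. Their supports are disjoint. Define a vector field $B$ on $\R^d$ by $B=0$ on $\Gamma$ and, off $\Gamma$, by
\[
DH\,B=-\rho^\theta\Big(\rho^{-a}\sum_m\chi_m(\rho)\phi_m'(u),\ \frac y\rho\Big).
\]
In particular,
\begin{equation}\label{eq:B}
B\cdot\nabla\rho=-\rho^\theta,\qquad B\cdot\nabla u=-\rho^{\theta-a}\sum_m\chi_m(\rho)\phi_m'(u).
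\end{equation}

By \eqref{eq:DH} and the formula for derivatives of an inverse matrix,
\[
|D^k(DH)^{-1}|\le C_k\rho^{\alpha-1-4\kappa-k(\alpha+4\kappa)}.
\]
The $k$th derivatives of $DH\,B$ are $O(\rho^{\theta-a-k\alpha})$. Since $p=\theta-a+\alpha-1-4\kappa$, we get
\begin{equation}\label{eq:DB}
|D^kB|\le C_k\rho^{p-k(\alpha+4\kappa)}\qquad(k\ge0)
\end{equation}
on bounded sets. Use a dyadic partition of unity in $\rho$ to write $B=\sum_iB_i$, where $B_i$ is smooth and supported in $\{\rho\asymp2^{-i}\}$. Interpolating \eqref{eq:DB} gives $\|B_i\|_{C^\beta}\le C2^{-i(p-\beta(\alpha+4\kappa))}$ on bounded sets. These norms are summable, so $B$ is $C^\beta$.

We now place $B$ in the simplex. Let $b_0$ be the drift obtained when all rates equal $1$. It is linear, and it has an exponentially stable equilibrium $\xi^*$ in the interior of $X$. By Lyapunov's theorem there are affine coordinates $x\in\R^d$ for $X$, centred at $\xi^*$, in which $x\cdot b_0(x)<0$ for $x\neq0$.

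Choose $R$ so that the compact set $\mathcal O=\{|u|\le10,\ \rho\le3\}$ lies in $\{|x|<R\}$. Choose smooth functions $\zeta,\zeta_0$ with values in $[0,1]$ as follows:
\begin{itemize}
\item $\zeta=1$ on $\mathcal O$, and $\zeta>0$ exactly on $\{|x|<R\}$;
\item $\zeta_0=1$ on $\{|x|\ge3R\}$, and $\zeta_0=0$ exactly on $\{|x|\le2R\}$.
\end{itemize}
Put $b=\zeta_0b_0+\zeta B$. We are free to scale the coordinates so that $\{|x|\le3R\}$ is as small a neighbourhood of $\xi^*$ as we wish. Then $b-b_0$, viewed as a vector field on $X$, is supported in this neighbourhood and is as small as we wish. With the forms $j_\ed$ from the proof of Lemma \ref{lem:quad}, define
\[
\lambda_\ed(\xi)=1+\frac{j_\ed(b(\xi)-b_0(\xi))}{\xi(z)},\qquad \ed=(z,z').
\]
For a suitable fixed scaling these rates are $C^\beta$ and take values in $[\frac12,2]$. Their drift is $b$. We work in the coordinates $x$ from now on. The jump vectors $v_\ed$ span $\R^d$, and the $q_\ed$ are bounded above and below on $\{|x|\le3R\}$.

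The shell $\cF=\{R\le|x|\le2R\}$ consists of equilibria. Applying \eqref{eq:quadb} with small steps along paths in $\cF$ shows that all its points are equivalent. Outside the shell, $|x|$ decreases strictly along orbits. Inside it, $\rho$ decreases strictly along all nonconstant orbits. Hence every $\omega$-limit set consists of equilibria, and
\begin{equation}\label{eq:free}
h(x,x')=0\qquad\text{whenever }|x|\ge R\text{ and }x'\in\cF .
\end{equation}

\subsection{A Lyapunov function}

Fix a large $m$, and write
\[
r=r_m,\qquad N=N_m=\lceil r^{-1+5a/2}\rceil,\qquad\bar\rho=\max(\rho,r).
\]
Let $\psi_0$ be a fixed smooth function with $\psi_0(t)=-t^2$ on $[0,2]$ and $\psi_0'=1$ on $[3,\infty)$. Let $\psi_1$ be a fixed smooth nondecreasing function, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Define
\[
\psi(t)=r\psi_0(t/r)+\int_0^t\psi_1(t'/\sqrt r)\,t'^{\,-a}\,dt',\qquad f=\phi_m(u^m)+\psi(|y^m|).
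\]
The function $f$ is smooth, and it is bounded on $\{|x|\le2R\}$ uniformly in $m$. On this ball, Lemma \ref{lem:H} gives, for $k=1,2,3$,
\begin{equation}\label{eq:Df}
|D^kf|\le C\bar\rho^{\,1-k\alpha-a}\ \text{ everywhere},\qquad|D^kf|\le C\bar\rho^{\,1-k\alpha}\ \text{ where }\rho\le\sqrt r/2 .
\end{equation}
Also $|\nabla\log\bar\rho|\le Cr^{-\alpha}=o(N)$. So $\bar\rho$ changes by a factor $1+o(1)$ along a jump, and we may use \eqref{eq:Df} in Taylor expansions.

\begin{lemma}\label{lem:lyap}
Let $0<\eta\le1$. For large $m$, we have $L^Nf\le-\frac\eta2\bar\rho^{\,\theta}$ at every point of $X_N$ at which $\zeta\ge\eta$ and at least one of the inequalities $|\phi_m'(u^m)|\ge\eta$, $\rho\ge\sqrt r$ holds.
\end{lemma}

\begin{proof}
At such a point $b=\zeta B$. We distinguish three regions.

\emph{Case 1: $\rho\le2r$.} Here the noise dominates. By Taylor's formula,
\[
L^Nf=\zeta B\cdot\nabla f+\frac1{2N}\sum_\ed q_\ed D^2f[v_\ed,v_\ed]+O(N^{-2}r^{1-3\alpha}).
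\]
The remainder is $O(r^{\theta+1-\alpha-3a})=O(r^\theta)$. In this region $f=\phi_m(u^m)-|y^m|^2/r$, so
\[
D^2f[v_\ed,v_\ed]=-\frac2r|Dy^m\,v_\ed|^2+O(|D^2H^m|+|DH^m|^2).
\]
Since the $v_\ed$ span $\R^d$, Lemma \ref{lem:H} shows that the second-order term is at most
\[
-c\,\sigma_m^2/(Nr)\le-c'r^{\theta-a/2+8\kappa}=-c'r^{\theta-7\kappa}.
\]

We now bound the drift term. If $r\le\rho\le2r$, then \eqref{eq:B} gives
\[
B\cdot\nabla f=-\rho^\theta\psi'(\rho)-\rho^{\theta-a}\chi_m(\rho)\phi_m'(u)^2\le Cr^\theta.
\]
If $r^3\le\rho\le r$, all the functions $\chi_{m'}$ vanish at $\rho$, so $|B|\le C\rho^{p+a}\le Cr^{p+a}$. If $\rho\le r^3$, then \eqref{eq:DB} gives $|B|\le Cr^{3p}\le Cr^{p+a}$. In these two ranges $|B\cdot\nabla f|\le Cr^{p+a+1-\alpha}=Cr^{\theta-4\kappa}$.

Altogether $L^Nf\le-c'r^{\theta-7\kappa}+Cr^{\theta-4\kappa}\le-\bar\rho^{\,\theta}$ for large $m$.

\emph{Case 2: $2r\le\rho\le\sqrt r/4$.} Here the $m$th current dominates. We have $\chi_m=1$, $|\psi'|\le C$ and $|\phi_m'|\ge\eta$, so
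\[
\zeta B\cdot\nabla f\le C\rho^\theta-\eta^3\rho^{\theta-a}.
\]
By \eqref{eq:Df},
\[
|L^Nf-\zeta B\cdot\nabla f|\le CN^{-1}\rho^{1-2\alpha}=CN^{-1}\rho^{-1+3a}\rho^{\theta-a}\le Cr^{a/2}\rho^{\theta-a}.
\]
Since $\rho^{-a}\ge r^{-a/2}\to\infty$, we get $L^Nf\le-\rho^\theta$ for large $m$.

\emph{Case 3: $\rho\ge\sqrt r/4$.} Here the attraction to $\Gamma$ dominates. By \eqref{eq:B},
\[
B\cdot\nabla f=-\rho^\theta\psi'(\rho)-\rho^{\theta-a}\phi_m'(u)\sum_{m'\le m}\chi_{m'}(\rho)\phi'_{m'}(u).
\]
We have $\psi'\ge1$, and the term $m'=m$ makes a nonpositive contribution. The terms $m'<m$ contribute at most $\rho^{\theta-a}$ in total. They occur only where $\rho\ge r^{1/10}$, and there $\psi'=1+\rho^{-a}$. Hence $B\cdot\nabla f\le-\rho^\theta$. Finally,
\[
|L^Nf-\zeta B\cdot\nabla f|\le CN^{-1}\rho^{1-2\alpha-a}=CN^{-1}\rho^{-1+a}\rho^\theta\le Cr^{1/2-5a/2}\rho^\theta .
\]
This is at most $\frac\eta2\rho^\theta$ for large $m$.
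\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\emph{Odd $m$: fast mixing.} Fix $x^*$ in the interior of $\cF$ and points $x_N^*\in X_N$ converging to $x^*$. Let $\tau^*$ be the hitting time of $x^*_N$.

Since $\phi_m'=1$, Lemma \ref{lem:lyap} applies on all of $\{\zeta\ge\eta\}$. By Dynkin's formula, the mean exit time from this set is at most $Cr^{-\theta}/\eta\le N^3$ for large $m$. By \eqref{eq:free} and continuity, $h(\cdot,x^*)$ is uniformly small on $\{\zeta<\eta\}$ when $\eta$ is small. Lemma \ref{lem:R} then shows that, for every $\delta>0$ and large odd $m$,
\[
\min_{x\in X_N}P_x(\tau^*\le2N^3+N)\ge e^{-N\delta}.
\]
Therefore $\max_xE_x\tau^*\le e^{o(N)}$. Kac's formula gives
\begin{equation}\label{eq:odd}
\wp_N(x_N^*)\ge e^{-o(N)}\qquad(N=N_m,\ m\text{ odd}).
\end{equation}
Let $\Psi$ be an eigenfunction for $\lambda_2^N$. Since $\langle\Psi,\wp_N\rangle=0$, Dynkin's formula gives
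\[
\|\Psi\|_\infty\le2\max_x|\Psi(x)-\Psi(x_N^*)|\le2|\lambda_2^N|\,\|\Psi\|_\infty\max_xE_x\tau^* .
\]
Hence $|\lambda_2^N|\ge e^{-o(N)}$. By \eqref{eq:DD} and Lemma \ref{lem:gap}, $\tmix\le e^{o(N)}$ along odd $m$. On the other hand, $\gamma_N=O(N)$ and Lemma \ref{lem:gap} give $\tmix\ge c/N$ for all $N$. So the lower limit in the theorem is $0$.

\medskip
\emph{Even $m$: slow mixing.} For $k=0,1$, put
\[
O_k=\{|u^m-2\pi k|<2,\ f<1\},\qquad I_k=\{|u-2\pi k|<\tfrac12,\ \rho<\tfrac1{20}\}.
\]
The sets $I_k$ are open, nonempty and independent of $m$. We have
\[
t-Cr\le\psi(t)\le t+Cr+t^{1-a}/(1-a).
\]
For large $m$ it follows that $O_0$ and $O_1$ are disjoint subsets of $\mathcal O$, and that $I_k\subset O_k\cap\{f\le\frac12\}$. On $O_k$ we have $|u^m-2\pi k|\le\frac\pi2+o(1)$, and a jump changes $u^m$ by $O(1/N)$. So the process can leave $O_k$ only by reaching $\{f\ge1\}$.

Consider a point of $O_k$ with $f\ge\frac12$. Either $\rho\ge\sqrt r$, or $\psi(|y^m|)=o(1)$. In the second case $\frac12-o(1)\le1-\cos u^m\le1+o(1)$, so $|\phi_m'(u^m)|\ge\frac12$. In both cases Lemma \ref{lem:lyap} gives $L^Nf\le-\frac14\bar\rho^{\,\theta}$.

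By \eqref{eq:Df}, the increments $\Delta_\ed=N(f(x+v_\ed/N)-f(x))$ are bounded on $O_k$ and satisfy $\Delta_\ed^2\le C\bar\rho^{\,2-2\alpha-2a}=C\bar\rho^{\,\theta}$. Hence there is $\delta_0>0$, independent of $m$, such that on $O_k\cap\{f\ge\frac12\}$
\[
e^{-\delta_0Nf}L^Ne^{\delta_0Nf}=N\sum_\ed q_\ed(e^{\delta_0\Delta_\ed}-1)\le\delta_0N\big(L^Nf+C\delta_0\bar\rho^{\,\theta}\big)\le0 .
\]
On the rest of $O_k$ we have $L^Ne^{\delta_0Nf}\le CNe^{\delta_0N/2}$. Put $T=e^{\delta_0N/4}$. Dynkin's formula gives, for $x\in I_k\cap X_N$,
\begin{equation}\label{eq:trap}
P_x(\mu_N\text{ leaves }O_k\text{ by time }T)\le(1+CNT)\,e^{-\delta_0N/2}\to0 .
\end{equation}
Thus the laws at time $T$ of the processes started in $I_0$ and in $I_1$ are asymptotically carried by disjoint sets. So $D_N(T)\ge1-o(1)$, and $\tmix\ge e^{\delta_0N/4}$ for large even $m$. By Lemma \ref{lem:gap}, $\frac1N\log\gamma_N$ does not converge either.

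\medskip
\emph{Failure of the LDP.} Where $\rho\ge1$, the map $H$ is the identity and $B$ is radial. Consider an orbit that starts at a point with $u=0$ just inside the sphere $\{|x|=R\}$. It moves radially into $\mathcal O$. By \eqref{eq:B}, $\rho$ decreases to zero along it, while $u$ changes by at most $\int_0^{2\sqrt{r_1}}\rho^{-a}d\rho<\frac12$. So the orbit enters $I_0$. All these orbits lie on one curve, so by continuity there is $x_0\in I_0$ with $h(x,x_0)=0$ for all $x\in\cF$.

Let $x\in\cF\cap X_N$. By Lemma \ref{lem:R}, the process started at $x$ reaches $I_0$ by time $N$ with probability at least $e^{-o(N)}$, uniformly in $x$. The expected number of excursions from $x$ begun by that time is $O(N^2)$. Hence a single excursion reaches $I_0$ with probability at least $e^{-o(N)}$. For large even $m$ we have $O_0\cap\cF=\emptyset$, so \eqref{eq:trap} shows that the mean return time to $x$ is at least $e^{-o(N)}T$. By Kac's formula,
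\[
\wp_N(\cF)\le e^{-\delta_0N/5}\qquad(N=N_m,\ m\text{ large and even}).
\]
Suppose that $(\wp_N)$ satisfied an LDP with speed $N$. By the last display, its rate function would be at least $\delta_0/5$ on the interior of $\cF$. By \eqref{eq:odd}, it would have infimum zero on a small closed ball about $x^*$. This contradiction completes the proof. \qed

\begin{remark}
The dimension one in (H) cannot be raised. In the example, $B=\sum B_i$ converges in $C^\beta$ and each $B_i$ vanishes near $\Gamma$, so $|B|\le C\operatorname{dist}(\cdot,\Gamma)^\beta$ on bounded sets. Chaining \eqref{eq:quadb} as in Section \ref{sec:H} gives $V(x,x')\le C|x-x'|^{1+\beta}$ for $x,x'\in\Gamma\cap\{|x|\le R\}$. Every class in $\cA$ meets this set or contains $\cF$. So $\cA/\!\sim$ has Hausdorff dimension at most $d/(1+\beta)$, which tends to $1$ as $\beta\uparrow d-1$.
\end{remark}

\end{document}
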